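\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Exponential sums with the divisor function]{The order of magnitude of exponential sums with the divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the size of the sums $\sum_{n\leq x}d(n)e^{2\pi in\alpha}$ studied by Chowla, Walfisz, Wilton and Erd\H{o}s. For every irrational $\alpha$ we find the order of magnitude of their running maximum in terms of the continued fraction of $\alpha$. The sums are $O(\sqrt{x})$ exactly when $\alpha$ is badly approximable, and an integral test describes their growth for almost all $\alpha$. In particular, the almost everywhere bound $\sqrt{x}\log x$ of Erd\H{o}s is replaced by $\sqrt{x\log x}\,(\log\log x)^{3/2+\varepsilon}$, where $\varepsilon$ cannot be omitted. We also solve the metric problem for sums of two squares, and we prove an asymptotic formula at quadratic irrationals.\\ \\
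\textbf{Key words:} Divisor function; exponential sums; continued fractions; zero-one law; lattice points.\\
\textbf{2020 Mathematics Subject Classification:} 11L07; 11N37; 11K60.
\end{abstract}

\maketitle

\section{Introduction}
Chowla \cite{chowla}, Walfisz \cite{walfisz}, Wilton \cite{wilton} and Erd\H{o}s \cite{erdos} studied the growth of the sums
$$D(x,\alpha)=\sum_{n\leq x}d(n)e(n\alpha),\qquad e(t)=e^{2\pi it},$$
for a fixed irrational $\alpha$, where $d(n)$ is the number of divisors of $n$. Chowla proved that
\[
D(x,\alpha)=O_\alpha(\sqrt{x}\log x)\tag{*}
\]
if $\alpha$ has bounded partial quotients. Walfisz obtained the bound $\sqrt{x}(\log x)^{1+\varepsilon}$ for almost all $\alpha$, and in 1948 Erd\H{o}s showed that (*) itself holds for almost all $\alpha$. The same bounds were found for $r_2(n)$, the number of representations of $n$ as a sum of two squares. In the other direction, the metric $\Omega$-theorems of Walfisz reach $\sqrt{x\log x}$ times a power of $\log\log x$.

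This left two problems: to find the true order for almost all $\alpha$, and to decide whether the logarithm in (*) is needed for bounded partial quotients. As far as we know, both have remained open. For the sums $\sum_{n\leq x}e(n^2\alpha)$ the corresponding problems were solved by Fiedler, Jurkat and K\"orner \cite{fjk} and by Hardy and Littlewood \cite{hl}, respectively.

The approximate functional equation of Wilton \cite{wilton}, in the general form due to Jutila \cite{jutila1}, has the error term $O(\sqrt{x}\log x)$, which is too large for either problem. Ernvall-Hyt\"onen \cite{eh} pointed out that this error term is sharp in general, and she reduced it under additional conditions on the parameters. For the normalized coefficients of a holomorphic cusp form, where there are no main terms, Jutila \cite{jutila2} proved the uniform bound $O(\sqrt{x})$. For $d(n)$, estimates without a logarithm are known on average over $\alpha$. Pandey \cite{pandey} found asymptotics for the moments of order less than $2$, and Parry \cite{parry} gave another proof that $\int_0^1|D(x,\alpha)|\,d\alpha\ll\sqrt{x}$.

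We solve both problems by means of a pointwise formula in which each convergent of $\alpha$ contributes a main term. Let $\chi$ be a primitive Dirichlet character modulo $Q\geq1$ with Gauss sum $\tau(\chi)$, and let
$$S(x,\alpha)=\sum_{n\leq x}\Big(\sum_{m\mid n}\chi(m)\Big)e(n\alpha).$$
For $Q=1$ we have $S=D$, and for $Q=4$ the coefficients are $r_2(n)/4$. For a reduced fraction $p/q$ and $t>0$ we put
$$\rho\Big(t;\frac pq\Big)=\begin{cases}\log(t/q^2)+2\gamma,&Q=1,\\ \chi(q)L(1,\chi)+\mathbf 1_{Q\mid q}\,\tau(\chi)\overline{\chi}(p)L(1,\overline{\chi}),&Q>1,\end{cases}$$
where $\gamma$ is Euler's constant. We write $p_k/q_k$, $k\geq0$, for the convergents of $\alpha=[a_0;a_1,a_2,\ldots]$, and $\beta_k=\alpha-p_k/q_k$. For rational $\alpha$ either finite expansion may be used.

\begin{theorem}\label{t:formula}
For all real $\alpha$ and all $x\geq1$ we have
$$S(x,\alpha)=\sum_{q_k\leq\sqrt{x}}\frac1{q_k}\int_0^x\rho\Big(t;\frac{p_k}{q_k}\Big)e(\beta_kt)\,dt+O(\sqrt{x}),$$
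where the implied constant depends only on $Q$.
\end{theorem}

\begin{theorem}\label{t:order}
For all irrational $\alpha$ and all $x\geq1$ we have, with absolute implied constants,
$$\max_{y\leq x}|D(y,\alpha)|\asymp\sqrt{x}+\sum_{q_k\leq\sqrt{x}}\min\Big(\frac{x}{q_k},q_{k+1}\Big)\log\frac{x}{q_k^2}.$$
\end{theorem}

\begin{cor}\label{c:bad}
Let $\alpha$ be irrational and let $a=\limsup_k a_k\in[1,\infty]$. Then
$$\limsup_{x\rightarrow\infty}\frac{|D(x,\alpha)|}{\sqrt{x}}\asymp\sqrt{a}\log 2a.$$
In particular, $D(x,\alpha)=O_\alpha(\sqrt{x})$ if and only if $\alpha$ has bounded partial quotients.
\end{cor}

\begin{theorem}\label{t:metric}
Let $\psi:[1,\infty)\rightarrow[3,\infty)$ be non-decreasing. Put $\nu=1$ if $Q=1$ and $\nu=0$ if $Q>1$. Then, for almost all $\alpha$,
$$\limsup_{x\rightarrow\infty}\frac{|S(x,\alpha)|}{\sqrt{x}\,\psi(x)}=0\ \ \text{or}\ \ \infty,$$
according as the integral
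$$\int_1^\infty\frac{(\log\psi(x))^{2\nu}}{x\,\psi(x)^2}\,dx$$
converges or diverges.
\end{theorem}

\begin{cor}\label{c:metric}
For almost all $\alpha$, the estimates
\begin{align*}
\sum_{n\leq x}d(n)e(n\alpha)&\ll_{\alpha,\varepsilon}\sqrt{x\log x}\,(\log\log x)^{3/2+\varepsilon},\\
\sum_{n\leq x}r_2(n)e(n\alpha)&\ll_{\alpha,\varepsilon}\sqrt{x\log x}\,(\log\log x)^{1/2+\varepsilon}\qquad(x\geq3)
\end{align*}
hold for every $\varepsilon>0$, and both fail for $\varepsilon=0$.
\end{cor}

\begin{theorem}\label{t:quad}
Let $\alpha$ be a real quadratic irrational. There is a continuous periodic function $\Phi$, depending on $\alpha$ and $\chi$, such that
$$S(x,\alpha)=\sqrt{x}\,\Phi(\log x)+O_{\alpha,Q}\big(x^{1/2-1/500}\big)\qquad(x\geq1).$$
\end{theorem}

To prove Theorem \ref{t:formula} we write $S(x,\alpha)/\sqrt{x}$ as a sum over a lattice of area $1$. The continued fraction of $\alpha$ divides the plane into strips, one for each convergent. In each strip the multiples of one lattice vector give the main term. The other points give an error which decreases geometrically as we go back from the last convergent, whatever the size of the partial quotients.

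Two of the devices used for this error have been used elsewhere. We sum along lattice lines of a suitable direction, much as Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{mstt} cut the neighbourhood of a hyperbola into arithmetic progressions. We also use the cancellation between $z$ and $-z$ in sums $\sum e(\phi(z))/z$, as Arkhipov and Oskolkov \cite{ao} did for polynomial phases.

\section{Proof of Theorem \ref{t:formula}}
Implied constants depend at most on $Q$, unless we say otherwise, and $\|t\|$ is the distance from $t$ to the nearest integer. We put $p_{-1}=1$, $q_{-1}=0$; sums over $k$ start at $k=0$ unless indicated. We shall use the standard inequalities (see \cite{khinchin})
\begin{equation}\label{e:cf}
\frac1{2q_{k+1}}\leq|q_k\alpha-p_k|\leq\frac1{q_{k+1}},\qquad q_{k+2}\geq2q_k,
\end{equation}
valid for $k\geq-1$ whenever the terms are defined, and the fact that $|q_k\alpha-p_k|$ decreases with $k$. Until the last paragraph of this section, $\alpha$ is irrational and $x>1$ is not an integer.

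\begin{lemma}\label{l:tests}
Let $X\geq1$ and $\lambda>0$. Let $\phi$ be a smooth real function on an interval $I$ of length at most $X$, and let $E=\sum_{n\in I}e(\phi(n))$.\\
(i) If $\phi'$ is monotonic and $\|\phi'\|\geq\lambda$ on $I$, then $E\ll\lambda^{-1}$.\\
(ii) If $|\phi''|\asymp\lambda$ on $I$, then $E\ll X\lambda^{1/2}+\lambda^{-1/2}$.\\
(iii) If $|\phi'''|\asymp\lambda$ on $I$, then $E\ll X\lambda^{1/6}+X^{1/2}\lambda^{-1/6}$.
\end{lemma}
\begin{proof}
These are the estimates of Kusmin--Landau and van der Corput; see \cite[Theorem 2.1]{gk} and \cite[Theorems 5.9 and 5.11]{titch}. They are trivial if $I$ has length less than $1$.
\end{proof}

\begin{definition}\label{d:lattice}
Fix a smooth non-decreasing function $W:\mathbb{R}\rightarrow[0,1]$ with $W(y)=0$ for $y\leq1/2$ and $W(y)+W(1/y)=1$ for $y>0$. For $u>0$, $\eta\in\mathbb{R}$, let
$$F(u,\eta)=\frac1u\int_0^1W\Big(\frac{Qs}{u^2}\Big)e\Big(\frac{s\eta}{u}\Big)ds.$$
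Let $\Lambda=\Lambda(x)$ be the lattice of the points
$$v=(u,\eta)=\Big(\frac{m}{\sqrt{x}},\ \sqrt{x}\,(m\alpha-l)\Big),\qquad m,l\in\mathbb{Z},$$
and let $\Lambda^+$ be the set of its points with $u>0$. We put
$$c(v)=c(m,l)=\chi(m)+\mathbf 1_{Q\mid m}\,\tau(\chi)\overline{\chi}(l).$$
\end{definition}
The lattice $\Lambda$ has area $1$. The function $c$ is bounded and constant on the cosets of $Q\Lambda$; for $Q=1$ it equals $2$. We have $F(u,\eta)=0$ for $u\geq\sqrt{2Q}$.

\begin{lemma}\label{l:poisson}
We have
$$S(x,\alpha)=\sqrt{x}\lim_{Y\rightarrow\infty}\sum_{v\in\Lambda^+,\ |\eta|\leq Y}c(v)F(v).$$
\end{lemma}
\begin{proof}
Since $W(Qh/m)+W(m/(Qh))=1$, we have
$$S(x,\alpha)=\sum_{mh\leq x}\chi(m)W\Big(\frac{Qh}{m}\Big)e(mh\alpha)+\sum_{mh\leq x}\chi(m)W\Big(\frac{m}{Qh}\Big)e(mh\alpha).$$
In the first sum we fix $m$ and apply Poisson's formula in $h$. After the substitution $h=sx/m$ in the integrals, this gives
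$$\sqrt{x}\,\chi(m)\sum_lF\Big(\frac m{\sqrt{x}},\sqrt{x}(m\alpha-l)\Big).$$
In the second sum we fix $h$ and use the formula
$$\sum_m\chi(m)g(m)=\frac{\tau(\chi)}Q\sum_l\overline{\chi}(l)\int_{\mathbb{R}}g(y)e\Big(-\frac{ly}Q\Big)dy.$$
After the substitution $y=sx/h$, this gives
$$\sqrt{x}\,\tau(\chi)\sum_l\overline{\chi}(l)F\Big(\frac{Qh}{\sqrt{x}},\sqrt{x}(Qh\alpha-l)\Big).$$
In both cases the function being summed is piecewise smooth and has compact support. It is continuous at the integers because $x\notin\mathbb{Z}$. Hence the symmetric partial sums over $l$ converge. Their terms tend to $0$, so the centre of summation is immaterial. Only finitely many values of the fixed variable contribute, and the lemma follows.
\end{proof}

\begin{lemma}\label{l:F}
We have $F(u,\eta)\ll\min(u^{-1},|\eta|^{-1})$ and, for $\eta\neq0$,
\begin{equation}\label{e:F}
F(u,\eta)=W\Big(\frac Q{u^2}\Big)\frac{e(\eta/u)}{2\pi i\eta}+O\Big(\frac1{u\eta^2}\Big).
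\end{equation}
\end{lemma}
\begin{proof}
The bound $|F|\leq1/u$ is trivial. Integration by parts gives
$$2\pi i\eta\,F(u,\eta)=W\Big(\frac Q{u^2}\Big)e\Big(\frac\eta u\Big)-\int_0^{Q/u^2}W'(y)e\Big(\frac{yu\eta}Q\Big)dy.$$
The last integral is at most $1$ in modulus. A second integration by parts shows that it is $O(1/(u|\eta|))$.
\end{proof}

\begin{definition}\label{d:R}
Let $b=(1/A,\pm B)$ be a primitive vector of $\Lambda$, where $1\leq A\leq\infty$ and $0<B\leq A$. We put $B^*=\max(1,B)$. For $0<Y_1\leq Y_2<\infty$, let
$$\mathcal{R}_b(Y_1,Y_2)=\sum_{\substack{v\in\Lambda^+\setminus\mathbb{Z}b\\ Y_1<|\eta|\leq Y_2}}c(v)F(v).$$
\end{definition}
In the next four lemmas $b$ is such a vector. Their proofs use only the properties of $\Lambda$ and $c$ listed after Definition \ref{d:lattice}. Since $F(u,-\eta)=\overline{F(u,\eta)}$, we may therefore reflect the lattice and assume that $b=(1/A,B)$. For $v=(u,\eta)\in\Lambda$ the determinant
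\begin{equation}\label{e:j}
j=uB-\frac{\eta}{A}
\end{equation}
is an integer. The points with a given value of $j$ form a coset of $\mathbb{Z}b$, which we call the line $j$. The line $0$ is $\mathbb{Z}b$. Each line splits into $Q$ progressions $v_0+nQb$, $n\in\mathbb{Z}$, on which $c$ is constant. Along such a progression, the phase $\phi=\eta/u$, as a function of a real variable $n$, satisfies
\begin{equation}\label{e:der}
\phi'=\frac{Qj}{u^2},\qquad\phi''=-\frac{2Q^2j}{Au^3},\qquad\phi'''=\frac{6Q^3j}{A^2u^4}.
\end{equation}

\begin{lemma}\label{l:count}
The number of $v\in\Lambda^+\setminus\mathbb{Z}b$ with $u\leq\xi$ and $|\eta|\leq H$ is
$$\ll\xi B+H/A+\xi H.$$
\end{lemma}
\begin{proof}
By \eqref{e:j} we have $1\leq|j|\leq\xi B+H/A$. Each line contains at most $1+\min(\xi A,2H/B)$ of the points in question.
\end{proof}

\begin{lemma}\label{l:far}
Let $\max((B^*)^{5/2},A/2)\leq H\leq A^{5/2}<\infty$ and $H\leq H'\leq2H$. Then
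$$\mathcal{R}_b(H,H')\ll H^{-1/50}.$$
\end{lemma}
\begin{proof}
Put $\xi=H^{-1/50}$. We have $B\leq H$ and $A\geq H^{2/5}$. By Lemma \ref{l:count}, the sum contains $O(\xi H)$ points with $u\leq\xi$, and by Lemma \ref{l:F} they contribute $O(\xi)$. It contains $O(H)$ points with $\xi<u\leq\sqrt{2Q}$. For these, the error term in \eqref{e:F} contributes $O(1/(\xi H))=O(\xi)$.

It remains to sum $c(v)W(Q/u^2)e(\eta/u)/\eta$ over the points with $u>\xi$. We split this sum into dyadic ranges $V<u\leq2V$ with $\xi\leq V\ll1$. We split it further according to the sign of $\eta$, the line $j$, and the progression within the line. Put
$$X=\min\Big(A,\frac HB\Big)\geq1,\qquad J=\frac HX=\max\Big(\frac HA,B\Big).$$
Then $1\leq|j|\ll J$, and in each part $n$ runs over an interval of length $O(X)$. On this interval $W(Q/u^2)$ and $1/\eta$ are monotonic, so their product has supremum and total variation $O(1/H)$. By \eqref{e:der}, Lemma \ref{l:tests} (iii) applies with $\lambda=|j|A^{-2}V^{-4}$. By partial summation, the range $V<u\leq2V$ contributes
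\begin{align*}
&\ll\frac1H\sum_{1\leq j\ll J}\left(X\Big(\frac{j}{A^2V^4}\Big)^{1/6}+X^{1/2}\Big(\frac{A^2V^4}{j}\Big)^{1/6}\right)\\
&\ll V^{-2/3}\left(\Big(\frac J{A^2}\Big)^{1/6}+\Big(\frac{A^2}{HX^2}\Big)^{1/6}\right).
\end{align*}
From $B\leq A$, $H^{2/5}\leq A\leq2H$ and $B\leq H^{2/5}$ we obtain
$$\frac J{A^2}=\max\Big(\frac H{A^3},\frac B{A^2}\Big)\leq H^{-1/5},\qquad\frac{A^2}{HX^2}=\max\Big(\frac1H,\frac{A^2B^2}{H^3}\Big)\leq4H^{-1/5}.$$
Summation over $V$ gives $O(\xi^{-2/3}H^{-1/30})=O(H^{-1/50})$.
\end{proof}

The range of the next lemma can contain arbitrarily many dyadic intervals for a given $B$. It is here that the points with $\eta>0$ and $\eta<0$ have to be taken together.

\begin{lemma}\label{l:near}
Let $(B^*)^{5/2}\leq Y_1\leq Y_2\leq A/2$ and $Y_2<\infty$. Then
$$\mathcal{R}_b(Y_1,Y_2)\ll(B^*)^{-1/20}.$$
\end{lemma}
\begin{proof}
Let $|\eta|\leq A/2$ and $j\neq0$. By \eqref{e:j}, we have $u>0$ if and only if $j\geq1$, and then
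\begin{equation}\label{e:u}
\frac j{2B}\leq u\leq\frac{2j}B,\qquad u-\frac jB=\frac{\eta}{AB}.
\end{equation}
Hence only the lines with $1\leq j\leq2\sqrt{2Q}\,B$ contribute, and all sums over $j$ below have this range. We may assume that the range is not empty. Then $B\gg1$ and $B^*\asymp B$.

The function $u\mapsto W(Q/u^2)$ has a bounded derivative. From \eqref{e:F} and \eqref{e:u} we get
$$F(v)=W\Big(\frac{QB^2}{j^2}\Big)\frac{e(\eta/u)}{2\pi i\eta}+O\Big(\frac B{j\eta^2}+\frac1{AB}\Big).$$
On each line, $\eta$ runs through a progression of difference $B\leq Y_1$. The error terms on a line therefore add up to $O(Y_1^{-1}+Y_2A^{-1}B^{-2})=O(B^{-2})$, and their total is $O(B^{-1})$.

On each of the $Q$ progressions of the line $j$ we write $\eta=QBz$, so that $z$ runs through a coset $z_0+\mathbb{Z}$ with $|z_0|\leq1/2$. We regard $\phi=\eta/u$ as a function of $z$, and put
$$T=\sum_{\substack{z\in z_0+\mathbb{Z}\\ N_1<|z|\leq N_2}}\frac{e(\phi(z))}z,\qquad N_i=\frac{Y_i}{QB}.$$
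Note that $N_1\gg B^{3/2}\gg1$. Let $T_j$ be the largest of the $Q$ values of $|T|$ on the line $j$. It suffices to prove that
\begin{equation}\label{e:goal}
\sum_jT_j\ll B^{19/20}.
\end{equation}
By \eqref{e:der} and \eqref{e:u}, on the whole interval $|z|\leq N_2$ we have
$$\phi(0)=0,\qquad\phi'(0)=\theta_j:=\frac{QB^2}j,\qquad-\phi''(z)\asymp\mu_j:=\frac{B^3}{Aj^2}.$$

Suppose that $A<\infty$. The range of $|z|$ is covered by $O(\log A)$ dyadic intervals. We apply Lemma \ref{l:tests} (ii) and partial summation to each of them. It follows that, for any $N>0$, the terms of $T$ with $|z|>N$ contribute
\begin{equation}\label{e:tail}
\ll E_j+\frac1{N\mu_j^{1/2}},\qquad\text{where}\ E_j=\mu_j^{1/2}\log A.
\end{equation}
Since $A\geq2(B^*)^{5/2}$, we have
\begin{equation}\label{e:Ej}
\sum_jE_j\ll B^{3/2}A^{-1/2}(\log A)^2\ll B^{3/2}A^{-2/5}\ll B^{1/2}.
\end{equation}
If $A=\infty$, then $\phi$ is linear. In that case we take $E_j=0$ and $N=\infty$ below, and \eqref{e:tail} is not needed.

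Put $\delta=B^{-1/10}$. There are two kinds of lines.

\textit{Case 1:} $j\geq B^{9/10}$ and $\|\theta_j\|\geq\delta$.\\
Here $\mu_j\leq B^{-13/10}$. Take $N=c_0\delta/\mu_j$, where the constant $c_0>0$ is so small that $\|\phi'(z)\|\geq\delta/2$ for $|z|\leq\min(N,N_2)$. By Lemma \ref{l:tests} (i) and partial summation, the terms with $|z|\leq N$ contribute $O(1/(\delta N_1))$. Together with \eqref{e:tail}, this gives
\begin{equation}\label{e:good}
T_j\ll\frac1{\delta N_1}+E_j+\frac{\mu_j^{1/2}}\delta\ll E_j+B^{-1/2}.
\end{equation}

\textit{Case 2:} $j<B^{9/10}$ or $\|\theta_j\|<\delta$.\\
Take $N=\mu_j^{-1/2}$ and $N'=\min(N,N_2)$. If $N'\leq N_1$, there are no terms with $|z|\leq N$. Otherwise we use $\phi(z)=\theta_jz+O(\mu_jz^2)$ to replace $\phi(z)$ by $\theta_jz$ in these terms, at a total cost of $O(\mu_jN'^2)=O(1)$. Write $z=z_0+n$, so that $1/z=1/n+O(n^{-2})$ for $n\neq0$. Up to $O(1)$, the terms then add up to
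$$e(\theta_jz_0)\sum_{N_1<|n|\leq N'}\frac{e(\theta_jn)}n=2i\,e(\theta_jz_0)\sum_{N_1<n\leq N'}\frac{\sin2\pi\theta_jn}n.$$
The partial sums of this sine series are uniformly bounded. By \eqref{e:tail} we obtain
\begin{equation}\label{e:badj}
T_j\ll E_j+1.
\end{equation}

We claim that Case 2 occurs for $O(B^{19/20})$ values of $j$. This is trivial for bounded $B$. If $B$ is large and $\|\theta_j\|<\delta$, then $j$ divides a positive integer $h$ with $|h-QB^2|<\delta j\ll B^{9/10}$. There are $O(B^{9/10})$ such integers $h$, and each has $O(B^{1/20})$ divisors. This proves the claim. Now \eqref{e:goal} follows from \eqref{e:Ej}, \eqref{e:good} and \eqref{e:badj}.
\end{proof}

\begin{lemma}\label{l:strip}
Let $(B^*)^{5/2}\leq Y_1\leq Y_2\leq A^{5/2}$ and $Y_2<\infty$. Then
$$\mathcal{R}_b(Y_1,Y_2)\ll(B^*)^{-1/20}.$$
\end{lemma}
\begin{proof}
Lemma \ref{l:near} covers the points with $|\eta|\leq A/2$. We divide the rest of the range dyadically. By Lemma \ref{l:far} it contributes $O(Y_1^{-1/50})=O((B^*)^{-1/20})$.
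\end{proof}

\begin{definition}\label{d:bk}
Define $K\geq0$ by $q_K\leq\sqrt{x}<q_{K+1}$. For $-1\leq k\leq K$, let $b_k$ be the point of $\Lambda$ with $(m,l)=(q_k,p_k)$. Thus $b_k=(1/A_k,\pm B_k)$, where
$$A_k=\frac{\sqrt{x}}{q_k},\qquad B_k=\sqrt{x}\,|q_k\alpha-p_k|.$$
In particular $A_{-1}=\infty$ and $B_{-1}=\sqrt{x}$. We put $Z_k=\max(1,B_k)^{5/2}$ and, for $k\geq0$,
$$P_k=\sum_{n\geq1}c(nb_k)F(nb_k).$$
\end{definition}

\begin{lemma}\label{l:sum}
We have
$$S(x,\alpha)=\sqrt{x}\sum_{k=0}^KP_k+O(\sqrt{x}).$$
\end{lemma}
\begin{proof}
The numbers $B_k$ decrease. By \eqref{e:cf} we have $B_K<1$ and
\begin{equation}\label{e:AB}
A_k\geq1,\qquad A_k/2\leq B_{k-1}\leq A_k\qquad(0\leq k\leq K).
\end{equation}
Moreover $\sum_{k=0}^KA_k^{-\sigma}\ll_\sigma1$ for every $\sigma>0$.

Let $Y>Z_{-1}$. We divide the region $|\eta|\leq Y$ into the strips
$$\mathcal{S}_{-1}=\{Z_{-1}<|\eta|\leq Y\},\qquad\mathcal{S}_K=\{|\eta|\leq Z_{K-1}\},$$
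$$\mathcal{S}_k=\{Z_k<|\eta|\leq Z_{k-1}\}\qquad(0\leq k<K).$$

We first consider the points of $\Lambda^+\cap\mathcal{S}_k$ outside $\mathbb{Z}b_k$. By \eqref{e:AB} we have $B_k\leq A_k$, and $Z_{k-1}\leq A_k^{5/2}$ for $k\geq0$. Hence Lemma \ref{l:strip} applies with $b=b_k$. For $-1\leq k<K$ it gives the bound $O(A_{k+1}^{-1/20})$. For $k=K$ it gives $O(1)$ for the points with $|\eta|>1$. By Lemma \ref{l:count}, there are $O(1)$ points outside $\mathbb{Z}b_K$ with $|\eta|\leq1$ and $0<u\leq\sqrt{2Q}$. Each of them satisfies $1\leq|j|\leq u+|\eta|$, so that $F(v)\ll1$ by Lemma \ref{l:F}. The total over all strips is $O(1)$, uniformly in $Y$.

We now consider the multiples of $b_k$. Those of $b_{-1}$ do not belong to $\Lambda^+$. For $k\geq0$, the multiples in $\Lambda^+\cap\mathcal{S}_k$ give the sum $P_k$, except for two sets of terms. If $k<K$, the terms with $nB_k\leq Z_k$ are missing. Since $B_k\geq1/2$, Lemma \ref{l:F} bounds their sum by
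$$\ll\sum_{n\leq Z_k/B_k}\frac1{nB_k}\ll\frac{\log(2+B_k)}{B_k}\ll A_{k+1}^{-1/2}.$$
The terms with $nB_k>Z_{k-1}$ are also missing. Only $O(A_k)$ of them are non-zero, and each is $O(1/Z_{k-1})=O(A_k^{-5/2})$. Both errors have a bounded sum over $k$. We let $Y\rightarrow\infty$ and apply Lemma \ref{l:poisson}.
\end{proof}

\begin{lemma}\label{l:main}
For $0\leq k\leq K$ we have
$$\sqrt{x}\,P_k=\frac1{q_k}\int_0^x\rho\Big(t;\frac{p_k}{q_k}\Big)e(\beta_kt)\,dt+O(q_k).$$
\end{lemma}
\begin{proof}
Write $p/q=p_k/q_k$. By Definition \ref{d:lattice},
$$\sqrt{x}\,P_k=\frac1q\int_0^xw(t)e(\beta_kt)\,dt,\qquad\text{where}\ w(t)=\sum_{n\geq1}\frac{c(nq,np)}nW\Big(\frac{Qt}{n^2q^2}\Big).$$
The function $\widetilde W(s)=\int_0^\infty W'(y)y^{-s}dy$ is entire and decays rapidly in vertical strips. We have $\widetilde W(0)=1$, and $\widetilde W'(0)=0$ because $W(y)+W(1/y)=1$. Mellin inversion gives
$$w(t)=\frac1{2\pi i}\int_{(1)}C(1+2s)\Big(\frac{Qt}{q^2}\Big)^s\,\widetilde W(s)\,\frac{ds}s,\qquad C(s)=\sum_{n\geq1}\frac{c(nq,np)}{n^s}.$$
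For $Q=1$ we have $C(s)=2\zeta(s)$. For $Q>1$ we have
$$C(s)=\chi(q)L(s,\chi)+\mathbf 1_{Q\mid q}\,\tau(\chi)\overline{\chi}(p)L(s,\overline{\chi}).$$
In both cases the only possible pole of the integrand is $s=0$, and the residue is $\rho(t;p/q)$. Moving the line of integration to $\operatorname{Re}s=-2$, we obtain
$$w(t)-\rho(t;p/q)\ll(t/q^2)^{-2}.$$
For $t\leq q^2$ we have $w(t)\ll1$, so the same difference is $O(1+\log(q^2/t))$. Its absolute value therefore has integral $O(q^2)$ over $(0,\infty)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:formula}.}\\
For irrational $\alpha$ and $x\notin\mathbb{Z}$, the theorem follows from Lemmas \ref{l:sum} and \ref{l:main}, since $\sum_{k\leq K}q_k\ll\sqrt{x}$. Both $S(x,\alpha)$ and the sum of the main terms are continuous from the right in $x$, so the result extends to $x\in\mathbb{N}$. For a rational number $[a_0;a_1,\ldots,a_n]$, we apply it to $[a_0;a_1,\ldots,a_n,N,1,1,\ldots]$ with $x$ fixed, and let $N\rightarrow\infty$.
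\qed

\section{Proof of Theorem \ref{t:order}}
In this section $\alpha$ is irrational and $Q=1$.

\begin{definition}
For $x\geq1$ let
$$M(x)=\max_{y\leq x}|D(y,\alpha)|,\qquad m_k(x)=\min\Big(\frac x{q_k},q_{k+1}\Big),$$
$$G(x)=\sum_{q_k\leq\sqrt{x}}m_k(x)\log\frac x{q_k^2},\qquad I_k(x)=\frac1{q_k}\int_0^x\Big(\log\frac t{q_k^2}+2\gamma\Big)e(\beta_kt)\,dt.$$
\end{definition}
The function $G$ is non-decreasing, and \eqref{e:cf} gives
\begin{equation}\label{e:mk}
m_k(x)\asymp q_k^{-1}\min(x,|\beta_k|^{-1}).
\end{equation}

\begin{lemma}\label{l:I}
For $x\geq q_k^2$ we have
\begin{equation}\label{e:I1}
I_k(x)\ll m_k(x)\Big(1+\log\frac x{q_k^2}\Big),
\end{equation}
\begin{equation}\label{e:I2}
\operatorname{Re}I_k(x)=\frac{\sin2\pi|\beta_k|x}{2\pi q_k|\beta_k|}\log\frac x{q_k^2}+O(m_k(x)).
\end{equation}
For $x\geq1$ we have
\begin{equation}\label{e:I3}
\sum_{q_k\leq\sqrt{x}}m_k(x)\Big(1+\log\frac x{q_k^2}\Big)\ll\sqrt{x}+G(x).
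\end{equation}
\end{lemma}
\begin{proof}
Let $E(t)=\int_0^te(\beta_ks)\,ds$, so that $E(t)\ll\min(t,|\beta_k|^{-1})$. Integration by parts gives
$$q_kI_k(x)=\Big(\log\frac x{q_k^2}+2\gamma\Big)E(x)-\int_0^x\frac{E(t)}t\,dt.$$
Since $|\beta_k|\leq q_k^{-2}$, this implies \eqref{e:I1}. The real part of the last integral is
$$\int_0^x\frac{\sin2\pi\beta_kt}{2\pi\beta_kt}\,dt\ll\min(x,|\beta_k|^{-1}),$$
which gives \eqref{e:I2}. In \eqref{e:I3}, the terms with $x\geq3q_k^2$ contribute at most $2G(x)$. The others have $m_k(x)\leq3q_k$ and contribute $O(\sqrt{x})$.
\end{proof}

\begin{lemma}\label{l:R}
For $R\geq1$, $x\geq1$ and $\nu\in\{0,1\}$ we have
$$\sum_{\substack{q_k\leq\sqrt{x}\\ q_{k+1}\leq Rq_k}}m_k(x)\Big(1+\log\frac x{q_k^2}\Big)^\nu\ll\sqrt{Rx}\,(\log2R)^\nu.$$
\end{lemma}
\begin{proof}
Put $z_k=\sqrt{x}/q_k\geq1$. The $k$-th term is at most $\sqrt{x}\min(z_k,R/z_k)(1+2\log z_k)^\nu$. By \eqref{e:cf}, an interval $[z,2z)$ contains $z_k$ for at most two values of $k$. We sum separately over $z_k\leq\sqrt{R}$ and $z_k>\sqrt{R}$.
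\end{proof}

\begin{lemma}\label{l:low1}
There are absolute constants $c_1,C_1>0$ such that, for all $x\geq1$,
$$M(x)\geq c_1G(x)-C_1\sqrt{x}.$$
\end{lemma}
\begin{proof}
Let $T\geq32$ be a large absolute constant, and let
$$\mathcal{K}=\{k\geq0:\ q_k\leq\sqrt{x}/T,\ q_{k+1}\geq Tq_k\}.$$
For $k\notin\mathcal{K}$ we have $m_k(x)\leq T^2q_k$. By \eqref{e:cf}, it follows that
\begin{equation}\label{e:notK}
\sum_{q_k\leq\sqrt{x},\ k\notin\mathcal{K}}m_k(x)\Big(1+\log\frac x{q_k^2}\Big)\ll T^2\sqrt{x}.
\end{equation}
We may thus assume that $\mathcal{K}$ is not empty. By the usual nested intervals argument for lacunary frequencies, we shall find $y\in[x/32,x]$ with
\begin{equation}\label{e:y}
\frac{\sin2\pi|\beta_k|y}{|\beta_k|}\geq\frac18\min(x,|\beta_k|^{-1})\qquad\text{for all}\ k\in\mathcal{K}.
\end{equation}

Every interval of length $2/|\beta_k|$ contains an interval of length $1/(3|\beta_k|)$ on which $\sin2\pi|\beta_k|y\geq1/2$. Let $k_0=\max\mathcal{K}$. If $x|\beta_{k_0}|>4$, we start with such an interval for $k_0$ inside $[x/2,x]$. Otherwise we start with $[x/32,x/16]$, on which $|\beta_{k_0}|y\leq1/4$ and hence $\sin2\pi|\beta_{k_0}|y\geq4|\beta_{k_0}|y$. In both cases \eqref{e:y} holds for $k_0$. If $k<k'$ belong to $\mathcal{K}$, then \eqref{e:cf} gives
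$$|\beta_k|\geq\tfrac12T^2|\beta_{k'}|,\qquad x|\beta_k|\geq\tfrac12T^2.$$
So, as we go down through $\mathcal{K}$, the interval last chosen has length at least $2/|\beta_k|$ for the next index $k$, and we can pass to a subinterval as above. This proves \eqref{e:y}.

For $k\in\mathcal{K}$ we have $\log(y/q_k^2)\geq\frac12\log(x/q_k^2)\geq\log T$. If $T$ is large enough, then \eqref{e:mk}, \eqref{e:I2} and \eqref{e:y} give
$$\operatorname{Re}I_k(y)\geq c_1m_k(x)\log\frac x{q_k^2}\qquad(k\in\mathcal{K}).$$
We apply Theorem \ref{t:formula} at $y$ and take real parts. The terms with $k\notin\mathcal{K}$, both in that formula and in $G(x)$, are bounded by \eqref{e:I1} and \eqref{e:notK}.
\end{proof}

\begin{lemma}\label{l:low2}
Let $C>0$. If $G(x)\leq C\sqrt{x}$, then $M(x)\gg_C\sqrt{x}$.
\end{lemma}
\begin{proof}
Let $T\geq2$ be large in terms of $C$. Since $M(x)\geq|D(1,\alpha)|=1$, we may assume that $x\geq T^2$. Let $k$ be the largest index with $q_k\leq\sqrt{x}/T$. Then $m_k(x)\geq\sqrt{x}/T$, so the hypothesis gives $\log(x/q_k^2)\leq CT$. Hence
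\begin{equation}\label{e:close}
x|\beta_k|\leq x/q_k^2\leq\exp(CT).
\end{equation}
We apply Theorem \ref{t:formula} to the rational number $p_k/q_k=[a_0;a_1,\ldots,a_k]$. Its convergents of index less than $k$ are those of $\alpha$, and they satisfy \eqref{e:cf} with $p_k/q_k$ in place of $\alpha$. The corresponding main terms therefore obey \eqref{e:I1}. By \eqref{e:I3} we obtain
$$D\Big(x,\frac{p_k}{q_k}\Big)=\frac x{q_k}\Big(\log\frac x{q_k^2}+2\gamma-1\Big)+O\big((1+C)\sqrt{x}\big).$$
The first term is at least $T\sqrt{x}$, so $|D(x,p_k/q_k)|\geq\sqrt{x}$ if $T$ is large. On the other hand, partial summation gives
$$|D(x,p_k/q_k)|\leq(1+2\pi x|\beta_k|)M(x).$$
The lemma now follows from \eqref{e:close}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:order}.}\\
The bound $M(x)\ll\sqrt{x}+G(x)$ follows from Theorem \ref{t:formula}, \eqref{e:I1}, \eqref{e:I3} and the monotonicity of $G$. For the lower bound put $C=2(C_1+1)/c_1$. If $G(x)>C\sqrt{x}$, then Lemma \ref{l:low1} gives $M(x)\geq\frac12c_1G(x)+\sqrt{x}$. Otherwise we use Lemma \ref{l:low2}.
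\qed

\medskip
\noindent\textit{Proof of Corollary \ref{c:bad}.}\\
We have $a_{k+1}\leq q_{k+1}/q_k\leq2a_{k+1}$. If $a<\infty$, the finitely many $k$ with $a_{k+1}>a$ contribute $O_\alpha(\log x)$ to $G(x)$. The upper bound then follows from Theorem \ref{t:order} and Lemma \ref{l:R} with $R=2a$. At $x=q_kq_{k+1}$, Theorem \ref{t:order} gives
$$M(x)\gg\sqrt{x}\,\big(1+\sqrt{a_{k+1}}\log a_{k+1}\big).$$
This yields the lower bound, because $M(x)/\sqrt{x}$ and $|D(x,\alpha)|/\sqrt{x}$ have the same upper limit.
\qed

\section{Proof of Theorem \ref{t:metric}}
We return to a general modulus $Q$.

\begin{definition}
Let $R_k=q_{k+1}/q_k$ and
$$g(x)=\frac{(\log\psi(x))^{2\nu}}{\psi(x)^2}.$$
\end{definition}
Since $\psi\geq3$, the function $g$ is non-increasing and $g\leq1/\psi\leq1/3$. The series $\sum_qg(q)/q$ and $\sum_qg(q^3)/q$ converge or diverge together with the integral in Theorem \ref{t:metric}.

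\begin{lemma}\label{l:ds}
Let $\Psi:\mathbb{N}\rightarrow[0,1/2)$ satisfy $\sum_q\Psi(q)=\infty$ and
$$\sum_{q\leq N}\Psi(q)\frac{\varphi(q)}q\gg\sum_{q\leq N}\Psi(q)\qquad(N\geq1),$$
where $\varphi$ is Euler's function. Then for almost all $\alpha$ there are infinitely many reduced fractions $p/q$ with $|q\alpha-p|<\Psi(q)$.
\end{lemma}
\begin{proof}
See Duffin and Schaeffer \cite[Theorem I]{ds}.
\end{proof}

\begin{lemma}\label{l:two}
Let $\alpha$ be irrational.\\
(i) If $x\geq1$ and $R_k\leq R$ whenever $q_k\leq\sqrt{x}$, then $S(x,\alpha)\ll\sqrt{Rx}\,(\log2R)^\nu$.\\
(ii) If $R_k$ is sufficiently large in terms of $Q$, and $x=q_kq_{k+1}/8$, then
$$\max_{y\leq x}|S(y,\alpha)|\gg\sqrt{R_kx}\,(\log R_k)^\nu.$$
\end{lemma}
\begin{proof}
For $Q>1$ the function $\rho$ is bounded and independent of $t$. By \eqref{e:mk}, the $k$-th main term of Theorem \ref{t:formula} is then $O(m_k(x))$. For $Q=1$ we have \eqref{e:I1}. In both cases (i) follows from Lemma \ref{l:R}.

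In (ii) we have $q_k\leq\sqrt{x}<q_{k+1}$ and $m_k(x)=x/q_k=\sqrt{R_kx/8}$. For $Q=1$ the assertion follows from Theorem \ref{t:order}. For $Q>1$ we use Theorem \ref{t:formula}. The main terms of index $i<k$ contribute $O(\sum_{i<k}q_{i+1})=O(\sqrt{x})$. Since $x|\beta_k|\leq1/8$, the term of index $k$ has modulus $\gg|\rho(1;p_k/q_k)|\,x/q_k$. We require (ii) only when $(q_k,Q)=1$, and we assert it only under this additional hypothesis. In that case $|\rho(1;p_k/q_k)|=|L(1,\chi)|\neq0$, and the assertion follows.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:metric}.}\\
Suppose first that the integral converges, so that $g(x)\rightarrow0$. Let $0<\varepsilon<1$. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies $\|q\alpha\|\geq g(q)/(\varepsilon q)$ for all large $q$. By \eqref{e:cf}, such an $\alpha$ has $R_k\leq\varepsilon/g(q_k)$ for all large $k$. For large $x$ we may therefore apply Lemma \ref{l:two} (i) with $R=\varepsilon/g(x)\leq\psi(x)^2$. This gives
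$$S(x,\alpha)\ll\sqrt{\varepsilon x}\,\psi(x).$$
We let $\varepsilon$ tend to $0$ along a sequence.

Suppose now that the integral diverges, and let $C$ be a large integer. Put
$$\Psi(q)=\mathbf 1_{(q,Q)=1}\,\frac{g(q^3)}{Cq}.$$
The sequence $g(q^3)/q$ is non-increasing, and $\sum_{q\leq N,\,(q,Q)=1}\varphi(q)/q\gg N$. By partial summation,
$$\sum_{q\leq N}\Psi(q)\frac{\varphi(q)}q\gg\sum_{q\leq N}\frac{g(q^3)}{Cq}\geq\sum_{q\leq N}\Psi(q),$$
and the middle sum tends to infinity. Thus Lemma \ref{l:ds} applies. Since $\Psi(q)<1/(2q)$, the fractions it provides are convergents, by Legendre's criterion. By \eqref{e:cf}, for almost every $\alpha$ there are infinitely many $k$ with
$$(q_k,Q)=1,\qquad R_k\geq\frac C{2g(q_k^3)}\geq\frac C2\,\psi(q_k^3).$$
By the Borel--Cantelli lemma we may also assume that $q_{k+1}\leq q_k^2$ for all large $k$. Then $x=q_kq_{k+1}/8\leq q_k^3$, and Lemma \ref{l:two} (ii) gives
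$$\max_{y\leq x}|S(y,\alpha)|\gg\sqrt{Cx}\,\psi(q_k^3)\geq\sqrt{Cx}\,\psi(x).$$
The points $y$ at which these maxima are attained tend to infinity, and $\sqrt{y}\,\psi(y)\leq\sqrt{x}\,\psi(x)$. Hence the upper limit in the theorem is $\gg\sqrt{C}$ almost everywhere. We let $C\rightarrow\infty$.
\qed

\medskip
\noindent\textit{Proof of Corollary \ref{c:metric}.}\\
Take $Q=1$ or $Q=4$, and $\psi(x)=(\log x)^{1/2}(\log\log x)^\sigma$ for large $x$. The integral in Theorem \ref{t:metric} converges if and only if $\sigma>\nu+1/2$.
\qed

\section{Proof of Theorem \ref{t:quad}}
In this section $\alpha$ is a real quadratic irrational, and implied constants may also depend on $\alpha$. Since $\alpha$ has bounded partial quotients, every point of $\Lambda(x)$ with $u\neq0$ satisfies
\begin{equation}\label{e:norm}
|u\eta|=|m|\,|m\alpha-l|\gg1.
\end{equation}

\begin{lemma}\label{l:trunc}
For $x\notin\mathbb{Z}$ and $1\leq Y\leq x$ we have
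$$\frac{S(x,\alpha)}{\sqrt{x}}=\sum_{v\in\Lambda^+,\ |\eta|\leq Y}c(v)F(v)+O(Y^{-1/50}).$$
\end{lemma}
\begin{proof}
We use the strips $\mathcal{S}_k$ from the proof of Lemma \ref{l:sum}, with the outer boundary of $\mathcal{S}_{-1}$ tending to infinity. Now $A_k\asymp B_k$ for $0\leq k\leq K$. Since $Z_K=1$ and $Z_{-1}=x^{5/4}$, there is an index $0\leq h\leq K$ with $Z_h\leq Y<Z_{h-1}$. By \eqref{e:AB} we have $B_h\gg A_h\geq Y^{2/5}$.

The points with $|\eta|>Y$ lie in the strips $\mathcal{S}_k$ with $-1\leq k\leq h$. In each strip, those outside $\mathbb{Z}b_k$ contribute $O(B_k^{-1/20})$ by Lemma \ref{l:strip}. For $k\geq0$, Lemma \ref{l:F} shows that the multiples of $b_k$ contribute $O(B_k^{-1}\log2A_k)=O(B_k^{-1/20})$. By \eqref{e:cf}, the sum over $k$ is $O(B_h^{-1/20})=O(Y^{-1/50})$.
\end{proof}

\begin{lemma}\label{l:unit}
There are real numbers $\omega>1$ and $\kappa$, depending only on $\alpha$ and $Q$, such that for every $x$ the map
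$$(u,\eta)\mapsto(u+\kappa\eta/x,\ \eta)$$
is a bijection from $\Lambda(x)$ to $\Lambda(\omega^2x)$ which preserves $c$.
\end{lemma}
\begin{proof}
Let $\mathcal{M}=\mathbb{Z}\alpha+\mathbb{Z}$. By taking a power of a unit in the ring of multipliers of $\mathcal{M}$, we find a unit $\omega>1$ of norm $1$ with $\omega\mathcal{M}=\mathcal{M}$ which acts trivially on $\mathcal{M}/Q\mathcal{M}$. The relation
$$m'\alpha-l'=\omega^{-1}(m\alpha-l)$$
defines a bijection $(m,l)\mapsto(m',l')$ of $\mathbb{Z}^2$ which is the identity modulo $Q$. If $\alpha^*$ is the conjugate of $\alpha$, then $m'\alpha^*-l'=\omega(m\alpha^*-l)$. Subtraction gives
$$\frac{m'}\omega=m+\kappa(m\alpha-l),\qquad\kappa=\frac{\omega^{-2}-1}{\alpha-\alpha^*}.$$
Hence the point of $\Lambda(\omega^2x)$ belonging to $(m',l')$ is $(u+\kappa\eta/x,\eta)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:quad}.}\\
Put $s(x)=S(x,\alpha)/\sqrt{x}$. Let $x$ be large, with $x,\omega^2x\notin\mathbb{Z}$, and let $Y=x^{1/10}$. A non-zero point of $\Lambda(x)$ with $|\eta|\leq2Y$ has $u\neq0$, since otherwise $|\eta|\geq\sqrt{x}$. By \eqref{e:norm} it has $|u|\gg1/Y$.

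On the points with $|\eta|\leq Y$, the map of Lemma \ref{l:unit} changes $u$ by $O(Y/x)$. It therefore preserves the sign and the order of magnitude of $u$. Applying \eqref{e:norm} to differences, we see that the points with $|u|\ll1$ and $|\eta|\leq Y$ have second coordinates at mutual distance $\gg1$. So there are $O(Y)$ of them. From the definition of $F$ we get
$$\frac{\partial F}{\partial u}\ll\frac1{u^2}+\frac{|\eta|}{u^3}\ll Y^4\qquad(u\gg1/Y,\ |\eta|\leq Y).$$
We apply Lemma \ref{l:trunc} at $x$ and at $\omega^2x$ with this $Y$, and compare the two sums term by term. This gives
\begin{equation}\label{e:per}
s(\omega^2x)-s(x)\ll\frac{Y^6}x+Y^{-1/50}\ll x^{-1/500}.
\end{equation}
By continuity from the right, \eqref{e:per} holds for all large $x$. Hence the limit
$$\Phi(t)=\lim_{n\rightarrow\infty}s(\omega^{2n}\exp t)$$
exists locally uniformly. It has period $2\log\omega$ and satisfies $s(x)=\Phi(\log x)+O(x^{-1/500})$. Finally, the coefficients of $S$ are $O(n^{1/4})$, so $s(x)$ differs from a continuous function by $O(x^{-1/4})$. It follows that $\Phi$ is continuous.
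\qed

\begin{thebibliography}{99}

\bibitem{ao} G. I. Arkhipov and K. I. Oskolkov, \textit{On a special trigonometric series and its applications}, Math. USSR-Sb. 62 (1989), 145--155.

\bibitem{chowla} S. D. Chowla, \textit{Some problems of diophantine approximation (I)}, Math. Z. 33 (1931), 544--563.

\bibitem{ds} R. J. Duffin and A. C. Schaeffer, \textit{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941), 243--255.

\bibitem{erdos} P. Erd\H{o}s, \textit{Some remarks on Diophantine approximations}, J. Indian Math. Soc. (N.S.) 12 (1948), 67--74.

\bibitem{eh} A.-M. Ernvall-Hyt\"onen, \textit{On an approximate functional equation involving the divisor function}, arXiv:1409.6274.

\bibitem{fjk} H. Fiedler, W. Jurkat and O. K\"orner, \textit{Asymptotic expansions of finite theta series}, Acta Arith. 32 (1977), 129--146.

\bibitem{gk} S. W. Graham and G. Kolesnik, \textit{Van der Corput's Method of Exponential Sums}, Cambridge University Press, Cambridge, 1991.

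\bibitem{hl} G. H. Hardy and J. E. Littlewood, \textit{Some problems of Diophantine approximation. II. The trigonometrical series associated with the elliptic $\vartheta$-functions}, Acta Math. 37 (1914), 193--239.

\bibitem{jutila1} M. Jutila, \textit{On exponential sums involving the divisor function}, J. Reine Angew. Math. 355 (1985), 173--190.

\bibitem{jutila2} M. Jutila, \textit{On exponential sums involving the Ramanujan function}, Proc. Indian Acad. Sci. Math. Sci. 97 (1987), 157--166.

\bibitem{khinchin} A. Ya. Khinchin, \textit{Continued Fractions}, University of Chicago Press, Chicago, 1964.

\bibitem{mstt} K. Matom\"aki, X. Shao, T. Tao and J. Ter\"av\"ainen, \textit{Higher uniformity of arithmetic functions in short intervals I. All intervals}, Forum Math. Pi 11 (2023), e29.

\bibitem{pandey} M. Pandey, \textit{On the distribution of additive twists of the divisor function and Hecke eigenvalues}, arXiv:2110.03202.

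\bibitem{parry} T. Parry, \textit{The $L^1$ mean of the exponential sum of the divisor function}, arXiv:2404.04747.

\bibitem{titch} E. C. Titchmarsh, \textit{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, Oxford, 1986.

\bibitem{walfisz} A. Walfisz, \textit{\"Uber einige trigonometrische Summen}, Math. Z. 33 (1931), 564--601; \textit{Zweite Abhandlung}, Math. Z. 35 (1932), 774--788.

\bibitem{wilton} J. R. Wilton, \textit{An approximate functional equation with applications to a problem of Diophantine approximation}, J. Reine Angew. Math. 169 (1933), 219--237.

\end{thebibliography}

\end{document}
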